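# Convergence of the Allen–Cahn Equation on a Line Bundle to Minimal Hypersurfaces with Boundary, and a Question of Fröhlich and Struwe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Allen–Cahn equation for sections of a real line bundle over the complement of a closed submanifold $\Gamma\subset\mathbb R^n$ of codimension two. This is a diffuse version of Plateau's problem. In every dimension we show that each nondegenerate compact embedded minimal hypersurface with boundary $\Gamma$ is the limit of a family of solutions. The family has an asymptotic expansion to all orders, its linearized eigenvalues converge to the Dirichlet eigenvalues of the Jacobi operator, and no other locally minimizing solutions have the same limit. Hence strict stability of the limit surface implies uniform strict stability of the energy minimizers, which answers a question of Fröhlich and Struwe from 1990. We also prove that the gradient flow converges to mean curvature flow with fixed boundary as long as the latter is smooth. The proofs rest on a two-dimensional boundary layer expansion and a spectral estimate up to $\Gamma$.

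## 1 Introduction

Let $n\ge2$ and let $\Gamma\subset\mathbb R^n$ be a nonempty, closed, smooth submanifold of dimension $n-2$. Let $L\to\mathbb R^n\setminus\Gamma$ be the flat Euclidean line bundle whose holonomy along a loop is $-1$ exactly when the loop links $\Gamma$ an odd number of times. Locally, a section of $L$ is a function defined up to sign. For $\varepsilon>0$ small and $f(u)=\frac14(1-u^2)^2$ we consider

$$\varepsilon^2\Delta u=f'(u)\quad\text{in }\mathbb R^n\setminus\Gamma, \tag{AC}$$

$$\partial_tu-\Delta u+\varepsilon^{-2}f'(u)=0\quad\text{in }(\mathbb R^n\setminus\Gamma)\times(0,T). \tag{ACt}$$

A *solution* of (AC) is a bounded smooth section satisfying the equation. The energy and its second variation, divided by $\varepsilon$, are

$$E_\varepsilon(u)=\int\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon f(u)\,dx,\qquad B_u(\psi)=\int|\nabla\psi|^2+\frac1{\varepsilon^2}f''(u)\psi^2\,dx .$$

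We write $\lambda_1(u)\le\lambda_2(u)\le\dots$ for the min-max values of $B_u$ with respect to the $L^2$-norm. The optimal profile is $\theta(\rho)=\tanh(\rho/\sqrt2)$, and $\sigma=\int_{\mathbb R}\theta'^2$.

*Motivation of (AC).* A continuous section vanishes somewhere on every loop that links $\Gamma$ once, so its zero set spans $\Gamma$. Fröhlich and Struwe [9] introduced the model to describe Bloch walls with prescribed boundary. They left open whether stability of the limiting minimal surface implies stability of the minimizers for small $\varepsilon$. The second variation at a minimizer is automatically nonnegative, so we understand stability as strict positivity.

*Formal Sharp Interface Limit.* For (AC) one expects a minimal hypersurface with boundary $\Gamma$. For (ACt) one expects

$$V_{\Sigma_t}=H_{\Sigma_t},\qquad\partial\Sigma_t=\Gamma. \tag{MCF}$$

*Rigorous Sharp Interface Limit Results.* For closed nondegenerate minimal hypersurfaces and scalar $u$, Pacard and Ritoré [13] constructed solutions. Their Morse index is covered by Chodosh and Mantoulidis [7], and their uniqueness by Guaraco, Marques and Neves [11].

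For the bundle $L$, Guaraco and Lynch [10] proved varifold convergence of solutions with bounded energy. They also showed that minimizers in $\mathbb R^3$ converge, along subsequences, to smooth solutions of Plateau's problem. The closest work to ours is by Badran, del Pino and Guaraco [3]. They develop the linear theory of the boundary profile and, for $n=2$, construct solutions concentrating on disjoint straight segments. They name the higher-dimensional problem as a future direction, and they expect their profile to describe blow-ups at the boundary. We know of no construction near a prescribed hypersurface for $n\ge3$, and of no result on uniqueness, convergence of spectra, or (ACt).

*The Method of de Mottoni and Schatzman with Boundary.* The method of [8] combines an approximate solution with a spectral estimate; see also Chen [6]. Abels and Moser [1, 2] extended it to interfaces meeting the wall of a container. We take three ideas from [2]:

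1. The inner expansion is cut off at distance of order $\varepsilon$ from the end of the interface.
2. A two-dimensional model problem supplies the boundary conditions for the height functions.
3. The spectral estimate is proved by splitting off the translation mode.

In our setting the model problem is posed on a punctured plane, its solution has a square-root singularity, and it produces Dirichlet conditions.

**Remark 1.1 (Sharp Interface).** Throughout, $\Sigma$ is a compact, smooth, embedded hypersurface with $\partial\Sigma=\Gamma$ and without closed components. It may be one-sided. The set $\mathbb R^n\setminus\Sigma$ is connected. Over it $L$ has a parallel unit section $e$, which changes sign across $\Sigma$. If $\Sigma$ is minimal, $\lambda_1(\Sigma)\le\lambda_2(\Sigma)\le\dots$ denote the Dirichlet eigenvalues of the Jacobi operator $J=-\Delta_\Sigma-|\mathrm{II}|^2$ on normal fields. We call $\Sigma$ *nondegenerate* if none of them is zero, and *strictly stable* if $\lambda_1(\Sigma)>0$.

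*The Main Theorems.* The approximate solutions $u^A_{\varepsilon,N}$, $N\ge2$, are constructed in Section 5.

**Theorem 1.2 (Minimal Hypersurfaces with Boundary).** *Let $\Sigma$ be minimal and nondegenerate. For all small $\varepsilon$ there is a solution $u_\varepsilon$ of (AC) with the following properties.*

1. *For every $N\ge2$ we have $\|u_\varepsilon-u^A_{\varepsilon,N}\|_\infty=O(\varepsilon^{N+1})$. The zero set of $u_\varepsilon$ has Hausdorff distance $O(\varepsilon)$ from $\Sigma$, and $E_\varepsilon(u_\varepsilon)\to\sigma\mathcal H^{n-1}(\Sigma)$.*
2. *For every $j$ we have $\lambda_j(u_\varepsilon)\to\lambda_j(\Sigma)$. In particular, $u_\varepsilon$ is nondegenerate and has the same Morse index as $\Sigma$.*
3. *Let $u_k$ solve (AC) with $\varepsilon_k\to0$, and assume $\sup_{\{u_k=0\}}\operatorname{dist}(\cdot,\Sigma)\to0$. Assume also that, for some $r_0>0$, each $u_k$ minimizes $E_{\varepsilon_k}$ for its own boundary values in all balls of radius at most $r_0$ that avoid $\Gamma$. Then $u_k=\pm u_{\varepsilon_k}$ for large $k$.*

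**Corollary 1.3 (The Question of Fröhlich and Struwe).** *Let $n=3$, or let $4\le n\le7$ and $\Gamma$ lie on a strictly convex hypersurface. Let $u_k$ minimize $E_{\varepsilon_k}$, where $\varepsilon_k\to0$. Pass to a subsequence that converges, as in [10], to a solution $\Sigma$ of Plateau's problem. If $\Sigma$ is strictly stable, then*

$$B_{u_k}(\psi)\ge(\lambda_1(\Sigma)-o(1))\|\psi\|_{L^2}^2\quad\text{for all }\psi\in H^1,$$

*and the constant is optimal. If, in addition, $\Sigma$ is the only area minimizer, then for small $\varepsilon$ the minimizer of $E_\varepsilon$ is unique up to sign.*

**Theorem 1.4 (Convergence of (ACt) to (MCF)).** *Let $(\Sigma_t)_{t\in[0,T]}$ be a smooth solution of (MCF). Let $M>2$ and $N\ge M+1+\frac n2$, and set $\|w\|_*=\varepsilon^{-n/2}\|w\|_{L^2}+\|w\|_\infty$. If $\|u(0)-u^A_{\varepsilon,N}(0)\|_*\le R\varepsilon^M$, then for small $\varepsilon$ the bounded solution of (ACt) satisfies*

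$$\sup_{t\in[0,T]}\|u(t)-u^A_{\varepsilon,N}(t)\|_*\le C\varepsilon^M .$$

**Remark 1.5.**

1. *Layout of the Proof.* Sections 4, 5 and 6 treat the model problems, the expansion and the spectral estimate. The theorems are proved in Section 7. For uniqueness we also need a Liouville theorem at $\Gamma$ (Theorem 4.3), a barrier argument (Lemma 7.1) and Savin's improvement of flatness [14].
2. *Boundary Blow-ups.* Theorem 4.3 and Lemma 7.1 use neither minimality nor energy bounds. They show that the profile of [3] is the blow-up at $\Gamma$ whenever the zero sets converge to a smooth hypersurface with boundary.
3. *Scope.* We treat only the quartic potential. We do not claim uniqueness among arbitrary critical points.

## 2 Notation and Function Spaces

Constants $c,C>0$ are independent of $\varepsilon$. We set $d=\operatorname{dist}(\cdot,\Gamma)$ and $\langle Y\rangle=(1+|Y|^2)^{1/2}$. We write $\|\cdot\|$ for the $L^2$-norm and

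$$\|\psi\|_\varepsilon^2=\|\nabla\psi\|^2+\varepsilon^{-2}\|\psi\|^2 .$$

The space $H^1$ consists of the sections with $\psi,\nabla\psi\in L^2$.

Logarithmic cut-offs show that $\Gamma$ has zero capacity. Consequently, smooth sections with compact support in $\mathbb R^n\setminus\Gamma$ are dense in $H^1$, solutions are locally $H^1$ up to $\Gamma$, and Kato's inequality for the modulus of a section holds across $\Gamma$. Antiperiodicity on small circles around $\Gamma$ gives $\|\psi/d\|\le C\|\psi\|_{H^1}$. Hence $H^1$ embeds compactly in $L^2_{\rm loc}(\mathbb R^n)$.

We often use the following test. Let $w\in H^1_{\rm loc}$ be bounded and vanish on the boundary of its domain. Suppose that $w$ is a solution, or a nonnegative subsolution, for $-\Delta+V$ with $V$ bounded. For bounded Lipschitz $\eta\in H^1(\mathbb R^n)$, testing with $\eta^2w$ gives

$$\int|\nabla(\eta w)|^2+V\eta^2w^2\le\int|\nabla\eta|^2w^2. \tag{2.1}$$

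If the form of $-\Delta+V$ is coercive, the choice $\eta=e^{-\mu|x|}$ with $\mu$ small yields $w=0$.

**Lemma 2.1.** *Let $u$ solve (AC), where either $\varepsilon$ is small or $\Gamma$ is a linear subspace.*

1. *We have $\varepsilon^2\Delta|u|\ge f'(|u|)$ in $\mathbb R^n$, and $|u|\le1$.*
2. *We have $|u|\le C(d/\varepsilon)^\alpha$ for some $\alpha>0$.*
3. *Any scalar solution in $B_R(x)$ with $0<u\le1$ and $R\ge\varepsilon$ satisfies $1-u(x)+\varepsilon|\nabla u(x)|\le Ce^{-cR/\varepsilon}$.*

*Proof.* Rescale to $\varepsilon=1$.

*Ad 1.* Use Kato's inequality, and then (2.1) for $(|u|-1)^+$.

*Ad 2.* Let $x_0\in\Gamma$ and $m(\ell)=\sup_{B_\ell(x_0)}|u|$ for small $\ell$. The normal circle of radius $\ell/2$ contains a zero. Since $|\Delta u|\le|u|$, the gradient estimate gives $|u|\le m(\ell)/2$ on a ball of radius $c\ell$ around this zero. Now apply the mean value inequality to $|u|$ on $B_{3\ell/4}(x)$ for $x\in B_{\ell/8}(x_0)$. It gives $m(\ell/8)\le(1-c+C\ell^2)m(\ell)$, and we iterate.

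*Ad 3.* Let $x=0$ and $\psi=(1-|x|^2/R^2)^2$, so that $\Delta\psi\ge-CR^{-2}\psi$. At a maximum point $x_*$ of $\psi/u$ we have $u^2-1=\Delta u/u\ge-CR^{-2}$. Thus $u(0)\ge u(x_*)\ge1-CR^{-2}$. For large $R$ it follows that $\Delta(1-u)\ge1-u$ on $B_{R/2}$. Comparison and the gradient estimate finish the proof. ∎

**Lemma 2.2.** *Let $w\in C^0_tL^2\cap L^2_tH^1$ solve $\partial_tw-\Delta w+Vw=G\in L^2$, where $|V|\le C\varepsilon^{-2}$ and $|G|\le m(1+d^{-1/2})$. Then*

$$\sup_{t\le\varepsilon^2}\|w(t)\|_\infty\le C(\|w(0)\|_\infty+m),\qquad\|w(\varepsilon^2)\|_\infty\le C(\varepsilon^{-n/2}\|w(0)\|+m).$$

*Proof.* By Kato's inequality, for $t\le\varepsilon^2$,

$$|w(t)|\le Ce^{t\Delta}|w(0)|+C\int_0^te^{(t-t')\Delta}|G|\,dt',$$

where $e^{t\Delta}$ is the scalar heat semigroup on $\mathbb R^n$. Moreover, $e^{t\Delta}d^{-1/2}\le Ct^{-1/4}$ for $t\le1$. ∎

## 3 Curvilinear Coordinates

Let $\Sigma_t$ solve (MCF). The stationary case is obtained by dropping $t$. Extend $\Sigma_t$ smoothly a little beyond $\Gamma$. Parametrize the extension over a fixed manifold so that $\Sigma_t$ corresponds to a fixed $\Sigma$ and $\Gamma$ is fixed pointwise.

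Let $(r,s)$ be Fermi coordinates about the extension, with unit normal $\nu$. Let $z=z(s,t)$ be the intrinsic signed distance to $\Gamma$, positive on $\Sigma_t$, and let $y\in\Gamma$ be the nearest point. For small $\delta>0$, the triple $(z,r,y)$ is a smooth coordinate system on $\{|z|,|r|<4\delta\}$. The metric equals $dz^2+dr^2+g_\Gamma$ along $\Gamma$. The stretched variables are

$$Y=(Z,\rho)=(z/\varepsilon,\,r/\varepsilon).$$

For $z\ge0$, equation (MCF) says that $(\partial_t-\Delta)r=0$ at $r=0$. Therefore

$$\partial_t-\Delta=-\partial_r^2+r\beta(r)\partial_r+P(r),\qquad P(r)=\partial_t+\partial_ts\cdot\nabla_s-\Delta_{g_r}. \tag{3.1}$$

Here $g_r$ is the metric of the parallel hypersurface, and $\beta$ is smooth in $(r,s,t)$. In the stationary case $P(0)-\beta(0)=J$.

Near $\Gamma$ we have

$$\varepsilon^2(\partial_t-\Delta)=-\Delta_Y+\varepsilon D_\varepsilon. \tag{3.2}$$

The operator $D_\varepsilon$ is a combination of $Y_i\partial_Y^2$, $\partial_Y\partial_y$, $\partial_Y$, $\partial_y^2$, $\partial_y$ and $\partial_t$, with coefficients that are smooth functions of $(\varepsilon,\varepsilon Y,y,t)$.

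On $\{z>0\}$ we identify sections with functions by means of the smooth unit section $\operatorname{sgn}(r)e$. If $\Sigma$ is one-sided, $\nu$ exists only locally. Every construction below commutes with the change $\nu\mapsto-\nu$ and is therefore globally defined, provided that height functions are read as normal fields.

We fix smooth cut-offs $\chi(Z)$ and $\zeta(r)$ with values in $[0,1]$. The first vanishes for $Z\le1$ and equals $1$ for $Z\ge2$. The second is even, equals $1$ for $|r|\le2\delta$ and vanishes for $|r|\ge3\delta$. Finally, $\mathbb R^n$ is covered by

$$O^B=\{|r|,|z|<2\delta\},\quad O^I=\{|r|<2\delta,\ z>\delta\},\quad O^O=\mathbb R^n\setminus\{|r|\le\delta,\ z\ge-\delta\}.$$

## 4 Model Problems

### 4.1 The Linearized ODE

We use classical facts about $\mathcal L_0=-\partial_\rho^2+f''(\theta)$; cf. [8]. Its $L^2$-kernel is spanned by $\theta'$. It is an automorphism of the space of Schwartz functions orthogonal to $\theta'$. Moreover,

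$$\int_{\mathbb R}v'^2+f''(\theta)v^2\ge c\|v\|_{H^1}^2\quad\text{for }v\perp\theta'. \tag{4.1}$$

### 4.2 The Nonlinear Problem on the Punctured Plane

Let $S=\{\rho=0,\ Z\ge0\}$ and let $\vartheta$ be the polar angle measured from $S$. Sections over $\mathbb R^2\setminus\{0\}$ are functions that change sign under $\vartheta\mapsto\vartheta+2\pi$. Functions on $\{Z>0\}$ are regarded as sections in the chart $|\vartheta|<\pi$.

The profile $U$ below is known from [10, 3]. Its stability, nondegeneracy and a linear solution theory are in [3, Theorems A–C]. We need these facts in a different form and include proofs.

**Lemma 4.1.** *Let $S_0$ be $S$ or the line $\{\rho=0\}$, and let $\Omega=(\mathbb R^2\setminus S_0)\times\mathbb R^m$. There is at most one solution of $\Delta u_0=f'(u_0)$ in $\Omega$ with $0<u_0\le1$ that vanishes continuously on $\partial\Omega$. If $p\ge0$ is bounded and $\inf_{|\rho|\ge h}p>0$ for every $h>0$, then*

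$$\int|\nabla\psi|^2+(u_0^2-1+p)\psi^2\ge c\|\psi\|_{H^1}^2\quad\text{for }\psi\in H^1_0(\Omega). \tag{4.2}$$

*Proof.* The form $q(\psi)=\int|\nabla\psi|^2+(u_0^2-1)\psi^2$ is nonnegative, because $u_0$ is a positive solution of the associated equation. For small $h$, a one-dimensional Poincaré inequality gives

$$\|\psi\|^2\le\tfrac12\|\partial_\rho\psi\|^2+C\int_{|\rho|\ge h}\psi^2 .$$

Together with $\|\nabla\psi\|^2\le q(\psi)+\|\psi\|^2$ this proves (4.2).

By Lemma 2.1 and Harnack's inequality, every positive solution is bounded below on $\{|\rho|\ge h\}$. If $u_1$ is a second solution, then $u_1-u_0$ solves the linear equation belonging to (4.2) with $p=u_1(u_1+u_0)$. It vanishes by (2.1). ∎

**Theorem 4.2.** *There is a section $U$ with $\Delta U=f'(U)$ that is odd in $\vartheta$ and satisfies $0<U<1$ for $0<\vartheta<2\pi$. Near $0$ we have $|\nabla^jU|\le C_j|Y|^{1/2-j}$. The function $1-|U|$ and its derivatives decay exponentially in $\operatorname{dist}(Y,S)$. On $\{Z\ge1\}$, the function $U-\theta$ and its derivatives decay exponentially in $|Y|$.*

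*Proof.* In the complex variable $\omega=\sqrt Y$ the slit plane becomes a half-plane, and the equation becomes $\Delta_\omega U=4|\omega|^2f'(U)$. Solve it with zero boundary values on growing half-discs. As a supersolution use $1$. As a subsolution use a small multiple of the first Dirichlet eigenfunction of a large disc in $\mathbb R^2\setminus S$. The limit is positive. By Lemma 4.1 it is symmetric about $\vartheta=\pi$. Odd reflection therefore gives a smooth function with $U(-\omega)=-U(\omega)$. This yields the section and the bounds near $0$. The decay of $1-|U|$ follows from Lemma 2.1.

Finally, apply (2.1) and (4.2) to $w=\theta(|\rho|)-U$ on $\{Z>0\}\setminus S$, with

$$\eta=\chi(Z+1)\exp\big(\mu(k-||Y|-k|)\big).$$

For small $\mu$ we obtain $\int\eta^2w^2\le C\int_{0<Z<1}e^{2\mu|Y|}w^2<\infty$. Let $k\to\infty$ and use elliptic estimates. ∎

The next result is proved by moving planes; cf. [4] for this method in unbounded domains. Sections cannot be ordered, so we compare $u$ with the reflection of $|u|$.

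**Theorem 4.3 (Liouville Theorem).** *Let $u$ be a bounded section over $(\mathbb R^2\setminus\{0\})\times\mathbb R^{n-2}$ with $\Delta u=f'(u)$. Assume that for every $\kappa>0$ its zero set lies in $\{\operatorname{dist}(Y,S)\le\kappa|Y|+C_\kappa\}$. Then $u=\pm U(Y)$.*

*Proof.* Fix a unit vector $\xi\in\mathbb R^2$ with negative $Z$-component, and let $H_\lambda=\{Y\cdot\xi>\lambda\}$. By assumption, $Y$ is bounded on the set of zeros in any $H_{-R}$. By Lemma 2.1 we may trivialize $L$ over $H_0$ so that $u\to1$ uniformly as $|Y|\to\infty$ in $H_0$. For $\lambda>0$ let $x^\lambda$ be the reflection of $x$ in $\partial H_\lambda$, and set

$$w_\lambda(x)=u(x)-|u|(x^\lambda)\quad\text{in }H_\lambda .$$

Then $\Delta w_\lambda\le Vw_\lambda$ with $V\ge-1$ bounded. We have $V\ge1$ where $w_\lambda<0$ and $u\ge0.9$.

*Step 1.* Suppose that $u\ge0$ on $\partial H_\lambda$. Suppose also that each point with $w_\lambda<0$ either satisfies $u\ge0.9$ or lies within distance $\frac12$ of $\partial H_\lambda$. We claim that $w_\lambda\ge0$. Indeed, $w_\lambda^-$ is a subsolution for the potential that equals $-1$ in this strip and $1$ elsewhere. The corresponding form is coercive by Poincaré's inequality in the strip, so (2.1) applies.

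Thus $u>0$ on $\overline{H_\lambda}$ and $w_\lambda\ge0$ for all large $\lambda$. Let $(\lambda_*,\infty)$ be the maximal interval in $(0,\infty)$ on which both hold, and suppose $\lambda_*>0$.

*Step 2.* Let $\tilde u$ be any limit of translates of $u$ along $\mathbb R^{n-2}$, and let $\tilde w$ be the corresponding function at $\lambda_*$. The strong maximum principle gives $\tilde u>0$ in $H_{\lambda_*}$. On the mirror image of the axis $\{Y=0\}$ we have $\tilde w=\tilde u>0$. Hence $\tilde w>0$ in $H_{\lambda_*}$.

Suppose $\tilde u(x_0)=0$ with $x_0\in\partial H_{\lambda_*}$. Near $x_0$, the function $\tilde u(x)+\tilde u(x^{\lambda_*})$ is even under the reflection and is at least $\tilde w$ in $H_{\lambda_*}$. So it is nonnegative, is not identically zero, and vanishes at $x_0$. It solves a linear equation because $f'$ is odd. This contradicts the strong maximum principle.

*Step 3.* Choose $R$ such that $u\ge0.9$ on $H_0\cap\{|Y|\ge R\}$. By Step 2 and compactness, $u\ge c$ on $\overline{H_{\lambda_*}}$, and $w_{\lambda_*}\ge c$ on $\{Y\cdot\xi\ge\lambda_*+\frac14,\ |Y|\le R\}$. Since $|u|$ is uniformly continuous, Step 1 applies for $\lambda$ slightly below $\lambda_*$. This is a contradiction, so $\lambda_*=0$.

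As $\xi$ varies, the half-spaces $H_0$ cover the complement of $S\times\mathbb R^{n-2}$. Thus $u$ has no zeros there. Every circle around the axis contains a zero, so $u$ vanishes on $S\times\mathbb R^{n-2}$. Lemma 4.1 concludes the proof. ∎

### 4.3 The Linearized Problem on the Punctured Plane

Let $\mathcal L=-\Delta+f''(U)$, with quadratic form $Q$. We split $\phi\in H^1$ as

$$\phi=a(Z)\theta'(\rho)+v,\qquad a=\frac{\chi}{\sigma}\int\phi\,\theta'\,d\rho,\qquad\|\phi\|_X^2:=\|a'\|^2+\|v\|_{H^1}^2. \tag{4.3}$$

Since $a$ vanishes for $Z\le1$, we have $|a(Z)|\le|Z|^{1/2}\|a'\|$. Hence

$$\|\partial_Z\phi\|+\|\langle Y\rangle^{-2}\phi\|\le C\|\phi\|_X. \tag{4.4}$$

**Theorem 4.4.** *We have $c\|\phi\|_X^2\le Q(\phi)\le C\|\phi\|_X^2$.*

*Proof.* For $Z\ge2$ we have $v\perp\theta'$ on each slice. So this region contributes

$$\sigma\int a'^2\,dZ+\int|\nabla v|^2+f''(\theta)v^2+(f''(U)-f''(\theta))\phi^2\,dY$$

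to $Q$. For $Z<2$ we have $f''(U)\ge1-Ce^{-c|Y|}$. With (4.1) and (4.4) we obtain the upper bound and

$$Q(\phi)\ge c\|\phi\|_X^2-C\int e^{-c|Y|}\phi^2. \tag{4.5}$$

The form splits according to parity in $\vartheta$. Odd sections vanish on $S$. On them $Q$ is $H^1$-coercive, by (4.2) with $p=2U^2$.

Even sections vanish on $\{\vartheta=\pi\}$. To treat them, let $\Psi=\partial_\vartheta U$. It satisfies $\mathcal L\Psi=0$, is nonnegative at $\vartheta=0$ and vanishes at $\vartheta=\pi$. It differs from $\chi Z\theta'$ by an exponentially decaying term. So $\Psi^-$ is a bounded subsolution on $\{\rho>0\}$ with zero boundary values, and it vanishes by (4.2) and (2.1). Hence $\Psi>0$ for $|\vartheta|<\pi$. For even $\phi$ this gives

$$Q(\phi)\ge\int\Psi^2|\nabla(\phi/\Psi)|^2 .$$

In particular $Q\ge0$. Suppose $\|\phi_k\|_X=1$ and $Q(\phi_k)\to0$. Every weak local limit of $\phi_k$ is a multiple of $\Psi$. Since $\partial_Z\Psi\notin L^2$, (4.4) forces this multiple to be zero. Then the last term in (4.5) tends to zero, which is a contradiction. ∎

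Let $\mathcal S_\gamma$ be the Fréchet space of sections with $|\nabla^jv|\le C_{jk}|Y|^{\gamma-j}\langle Y\rangle^{-k}$ for all $j,k\ge0$.

**Theorem 4.5.** *There is a continuous linear map $\mathcal S_{-1/2}\ni F\mapsto(h,v)\in\mathbb R\times\mathcal S_{1/2}$ such that $\mathcal L(h\chi\theta'+v)=F$.*

*Proof.* By Theorem 4.4 and (4.4), the Lax–Milgram theorem in the completion of $H^1$ under $\|\cdot\|_X$ gives a solution $\phi=a\theta'+v_0$ of $\mathcal L\phi=F$.

For $Z>2$ put $G=F-(f''(U)-f''(\theta))\phi$. Its $L^2(d\rho)$-norm decays faster than any power of $Z$. With norms taken in $\rho$,

$$-\sigma a''=\int G\theta'\,d\rho,\qquad(\|v_0\|^2)''\ge c\|v_0\|^2-C\|G\|^2 .$$

Since $a'\in L^2$ and $\|v_0\|$ is bounded, $a$ converges rapidly to a limit $h$, and $\|v_0\|$ decays rapidly.

The section $v=\phi-h\chi\theta'$ lies in $H^1$ and satisfies $\mathcal Lv\in\mathcal S_{-1/2}$. By local estimates it decays rapidly within any bounded distance of $S$. Far from $S$ we have $f''(U)\ge1$, and comparison with $\langle Y\rangle^{-k}$ gives rapid decay there too.

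Near $0$ use $\omega=\sqrt Y$. Then $v\in H^1$ and $|\Delta_\omega v|\le C(|v|+|\omega|)$, so $v$ is $C^1$ in $\omega$. It is odd, so $|v|\le C|Y|^{1/2}$. Scaled interior estimates bound the derivatives. Continuity of the map follows from the closed graph theorem. ∎

## 5 Asymptotic Expansion

We write $\mathcal N(u)=\varepsilon^2(\partial_t-\Delta)u+f'(u)$.

### 5.1 Inner Expansion

For $s\in\Sigma$ we make the ansatz

$$u^I=\theta(\rho)+\sum_{j=1}^N\varepsilon^ju_j(\rho,s,t),\qquad u_j=h_j(s,t)\theta'+w_j,\quad w_j\perp\theta',$$

where $w_j$ is a Schwartz function of $\rho$. By (3.1),

$$\mathcal N(u^I)=-\partial_\rho^2u^I+f'(u^I)+\varepsilon^2\big(\rho\beta(\varepsilon\rho)\partial_\rho u^I+P(\varepsilon\rho)u^I\big). \tag{5.1}$$

Multiplied by $\partial_\rho u^I$, the first two terms integrate to zero. So, as formal series in $\varepsilon$,

$$\int\mathcal N(u^I)\partial_\rho u^I\,d\rho=\varepsilon^2\mathcal M,\qquad\mathcal M=\int(\rho\beta\partial_\rho u^I+Pu^I)\partial_\rho u^I\,d\rho. \tag{5.2}$$

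Denote the coefficients of $\varepsilon^j$ by $\mathcal N_j$ and $\mathcal M_j$. Then $\mathcal N_0=0$, and $\mathcal M_0=0$ because $\theta'$ is even.

Let $j\ge1$, and assume that $\mathcal N_i=\mathcal M_i=0$ for $i<j$. We have $\mathcal N_j=\mathcal L_0w_j-F_j$, where $F_j$ is a Schwartz function determined by $u_1,\dots,u_{j-1}$. By (5.2), $\int F_j\theta'=-\mathcal M_{j-2}=0$, where $\mathcal M_{-1}:=0$. Hence the equation $\mathcal N_j=0$ determines $w_j$. In particular $w_1=0$.

The terms of $\mathcal M_j$ that contain $u_j$ are $\int(2\rho\beta(0)\partial_\rho u_j+P(0)u_j)\theta'\,d\rho$. Since $\int2\rho\theta'\theta''=-\sigma$, the equation $\mathcal M_j=0$ reads

$$(P(0)-\beta(0))h_j=G_j\quad\text{on }\Sigma, \tag{5.3}$$

with $G_j$ smooth and already known. The boundary values of $h_j$ come from the next subsection.

### 5.2 Boundary Expansion

Near $\Gamma$ we cut off the inner expansion on the scale $\varepsilon$, as in [2]. We set

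$$u^B=U+\chi(Z)\tilde u+v,\qquad\tilde u=u^I-\theta,\qquad v=\sum_{j=1}^N\varepsilon^jv_j(Y,y,t),$$

where $v_j$ is smooth in $(y,t)$ with values in $\mathcal S_{1/2}$. By (3.2),

$$\mathcal N(u^B)-\chi\mathcal N(u^I)=-\Delta_Yv+K_\varepsilon, \tag{5.4}$$

$$K_\varepsilon=\varepsilon(D_\varepsilon U-\chi D_\varepsilon\theta+D_\varepsilon v)+[-\Delta_Y+\varepsilon D_\varepsilon,\chi]\tilde u+f'(u^B)-f'(U)-\chi\big(f'(u^I)-f'(\theta)\big).$$

Cut off the coefficients of $D_\varepsilon$, and the $z$-dependence of the $u_j$, outside $O^B$. Then $K_\varepsilon$ is defined for all $Y\ne0$.

We claim that $K_\varepsilon$ is a smooth function of $(\varepsilon,y,t)$, up to $\varepsilon=0$, with values in $\mathcal S_{-1/2}$.

- Near $Y=0$ we have $\chi=0$, and $D_\varepsilon$ loses at most one power of $|Y|$.
- For $Z\le2$, every term contains a derivative of $U$, or $v$, or a function supported in $\{1\le Z\le2\}$ that decays rapidly in $\rho$.
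- For $Z\ge2$, after cancellation every term contains $U-\theta$ or $v$, possibly differentiated.

Each derivative in $\varepsilon$ costs at most one power of $|Y|$, so the claim follows.

The right side of (5.4) vanishes at $\varepsilon=0$. Its coefficient of $\varepsilon^j$ is $\mathcal L(\chi u_j|_\Gamma+v_j)-\chi\mathcal L_0u_j|_\Gamma$ plus terms of index less than $j$. Thus it has the form

$$\mathcal L(h_j|_\Gamma\,\chi\theta'+v_j)-F_j^B,$$

where $F^B_j\in\mathcal S_{-1/2}$ depends only on $w_j$ and on lower orders. Theorem 4.5 gives $v_j$ and the Dirichlet datum $h_j|_\Gamma$, both smooth in $(y,t)$, for which this coefficient vanishes.

We now solve (5.3) with this datum. In the stationary case this is possible by nondegeneracy. In the parabolic case, extend the problem smoothly to negative times, cut off the data near the new initial time, and start from zero. This gives a solution that is smooth on $\Sigma\times[0,T]$. The induction on $j$ is complete, and the coefficients do not depend on $N$.

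### 5.3 The Approximate Solution

Define $u^A=u^A_{\varepsilon,N}$ by gluing $u^B$, $u^I$ and $e$ with a fixed partition of unity subordinate to $O^B$, $O^I$ and $O^O$.

**Lemma 5.1.** *The remainder $r^A=\varepsilon^{-2}\mathcal N(u^A)$ is supported in a fixed bounded set and satisfies $|r^A|\le C\varepsilon^{N-1}d^{-1/2}$. In particular $\|r^A\|\le C\varepsilon^{N-1}$. On $\{d\ge\varepsilon/4\}$ each derivative costs at most a factor $C/\varepsilon$.*

*Proof.* Taylor's theorem in $\varepsilon$ shows that (5.1) and (5.4) are $O(\varepsilon^{N+1})$, in the Schwartz class and in $\mathcal S_{-1/2}$ respectively. On the overlaps the three sections differ by $O(\varepsilon^k)$ for every $k$, with all derivatives. ∎

## 6 Spectral Estimate

### 6.1 The Estimate up to the Boundary

Let $B=B_{u^A(t)}$. For $a\in H_0^1(\Sigma_t)$, extended by zero, put

$$T_\varepsilon a=(\sigma\varepsilon)^{-1/2}\zeta(r)\,a(s)\,\theta'(r/\varepsilon).$$

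Then $\|T_\varepsilon a\|=(1+O(\varepsilon))\|a\|$. For every fixed smooth function $m$ we have $m-m|_{r=0}=O(r)$, and hence

$$\|m\,T_\varepsilon a-T_\varepsilon(m|_{r=0}\,a)\|_\varepsilon\le C\|a\|_{H^1}. \tag{6.1}$$

**Theorem 6.1 (Spectral Estimate).** *Let $\delta$ be small. There is $C_0$ such that the following holds for small $\varepsilon$ and all $t$. For every $\psi\in H^1$ there is $a\in H^1_0(\Sigma_t)$, vanishing for $z\le\varepsilon$, with*

$$\tilde B(\psi):=B(\psi)+C_0\|\psi\|^2\ge c\big(\|a\|_{H^1}^2+\|\psi-T_\varepsilon a\|_\varepsilon^2\big).$$

*Proof.* Choose a fixed partition of unity $\sum\zeta_i^2=1$ subordinate to the three regions. Then $B(\psi)\ge\sum B(\zeta_i\psi)-C\|\psi\|^2$. By (6.1) and $\psi=\sum\zeta_i(\zeta_i\psi)$, it suffices to treat $\psi$ supported in one region. In $O^O$ we have $f''(u^A)\ge1$, and we take $a=0$.

Let $\psi$ be supported in $O^B$. Write the volume element as $m\,dz\,dr\,dy$, and put $\varphi=m^{1/2}\psi$. An integration by parts gives

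$$\int|\nabla\psi|^2dx\ge\int\varphi_r^2+(1-C\delta)(\varphi_z^2+|\nabla_y\varphi|^2)-C\varphi^2\,dz\,dr\,dy .$$

Let $\phi(Y,y)=\varphi(\varepsilon Y,y)$, so that $\|\psi\|^2=\varepsilon^2\int_\Gamma\|\phi\|^2dy$. Then

$$B(\psi)+C\|\psi\|^2\ge\int_\Gamma\Big[Q(\phi)-C\delta\|\partial_Z\phi\|^2+\frac{\varepsilon^2}2\|\nabla_y\phi\|^2+\int(f''(u^A)-f''(U))\phi^2\,dY\Big]dy .$$

For each $y$ split $\phi=A\theta'+V$ as in (4.3). By construction,

$$f''(u^A)-f''(U)=6\varepsilon\chi h_1\theta\theta'+O(\varepsilon\langle Y\rangle^{-4}+\varepsilon^2).$$

Since $\int\theta\theta'^3d\rho=0$, the last inner integral is bounded in modulus by

$$C\varepsilon\|A\|\|V\|+C\varepsilon\|\phi\|_X^2+C\varepsilon^2\|\phi\|^2 .$$

Now use $\|A\|\le C\|\phi\|$, Young's inequality, Theorem 4.4 and (4.4). For small $\delta$ we obtain

$$\tilde B(\psi)\ge c\int_\Gamma\|A'\|^2+\|V\|_{H^1}^2+\varepsilon^2\|\nabla_y\phi\|^2+\varepsilon^2\|\phi\|^2\,dy .$$

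The splitting is bounded in $L^2$ and commutes with $\nabla_y$. So the right side controls $\|a\|_{H^1}^2+\|\varphi-T_\varepsilon a\|_\varepsilon^2$ for $a=(\sigma\varepsilon)^{1/2}A(z/\varepsilon,y)$. Applying (6.1) to $m^{-1/2}$ gives the claim.

In $O^I$ we have $u^A=\theta+\varepsilon h_1\theta'+O(\varepsilon^2)$. The same computation applies, with the orthogonal splitting on each normal line and with (4.1) in place of Theorem 4.4. ∎

### 6.2 Convergence of the Eigenvalues

**Theorem 6.2.** *In the stationary case, $\lambda_j(u^A)\to\lambda_j(\Sigma)$ for every $j$.*

*Proof.* Let $\mathcal A=-\Delta+\varepsilon^{-2}f''(u^A)$ and $p=\partial_\rho u^I=\theta'+O(\varepsilon)$. Differentiating (5.1) in $\rho$ gives

$$-\partial_\rho^2p+f''(u^I)p+\varepsilon^2(\rho\beta\partial_\rho p+Pp)=-\varepsilon^2|\mathrm{II}|^2\theta'+O(\varepsilon^3),$$

with an error that decays rapidly in $\rho$. For fixed $b\in C_c^\infty(\Sigma\setminus\Gamma)$, put $S_\varepsilon b=(\sigma\varepsilon)^{-1/2}\zeta bp$. Since $\nabla_sp=O(\varepsilon)$,

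$$\|S_\varepsilon b-T_\varepsilon b\|+\|\mathcal AS_\varepsilon b-T_\varepsilon Jb\|=O(\varepsilon). \tag{6.2}$$

The min-max principle yields $\limsup\lambda_j(u^A)\le\lambda_j(\Sigma)$.

The essential spectrum of $\mathcal A$ lies in $[2\varepsilon^{-2},\infty)$. So there are orthonormal eigenfunctions $\psi_1,\dots,\psi_j$ for the first $j$ min-max values, which are bounded by the above and Theorem 6.1. That theorem also gives $a_i$, bounded in $H^1_0$, with $\|\psi_i-T_\varepsilon a_i\|=O(\varepsilon)$. Along a subsequence the eigenvalues converge, and the $a_i$ converge in $L^2$ to an orthonormal system in $H_0^1$. Test the eigenvalue equations with $S_\varepsilon b$ and use (6.2). The limits are Dirichlet eigenfunctions of $J$ for the limiting eigenvalues. Hence $\liminf\lambda_j(u^A)\ge\lambda_j(\Sigma)$. ∎

## 7 Difference Estimates and Proofs of the Convergence Theorems

### 7.1 Proof of Theorem 1.4

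Standard semigroup theory and Kato's inequality give a solution that is bounded uniformly in $\varepsilon$, with $w=u-u^A\in C^0_tL^2\cap L^2_tH^1$. Testing the equation for $w$ with $w$ gives

$$\frac12\frac d{dt}\|w\|^2+B(w)\le C\varepsilon^{-2}\|w\|_\infty\|w\|^2+\|r^A\|\|w\| .$$

On $[0,\varepsilon^2]$, Lemma 2.2 yields $\|w\|_\infty\le C\varepsilon^M\le\varepsilon^2$.

Suppose $\|w\|_\infty\le\varepsilon^2$ on $[0,t_0]$, where $t_0\ge\varepsilon^2$. Theorem 6.1, Lemma 5.1 and Gronwall's inequality give $\|w\|\le C\varepsilon^{M+n/2}$ on $[0,t_0]$, with $C$ independent of $t_0$. For $t\le t_0+\varepsilon^2$, apply Lemma 2.2 starting at time $t-\varepsilon^2$. We obtain $\|w(t)\|_\infty\le C\varepsilon^M\le\varepsilon^2$. Induction completes the proof. ∎

### 7.2 Proof of Theorem 1.2, Parts 1 and 2

By Theorem 6.2 and nondegeneracy, $\mathcal A^{-1}$ is bounded on $L^2$ uniformly in $\varepsilon$. Lemma 2.2, applied to time-independent solutions, gives

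$$\|\mathcal A^{-1}G\|_*\le C\big(\varepsilon^{-n/2}\|G\|+\|G/(1+d^{-1/2})\|_\infty\big).$$

Consider the map

$$w\mapsto-\mathcal A^{-1}\Big(r^A+\varepsilon^{-2}\big(f'(u^A+w)-f'(u^A)-f''(u^A)w\big)\Big).$$

It is a contraction on the ball $\|w\|_*\le c\varepsilon^2$. If $N>\frac n2+3$, it maps this ball into itself, and its fixed point satisfies $\|w\|_*\le C\varepsilon^{N-1-n/2}$. We set $u_\varepsilon=u^A+w$.

The solutions obtained from two such $N$ differ by $o(\varepsilon^2)$ in $L^\infty$. Their difference lies in the $L^2$-kernel of $\mathcal A+o(1)$, so they coincide for small $\varepsilon$. Taking $N$ arbitrarily large gives the expansion in Part 1. By interior estimates it may be differentiated on $\{d\ge\varepsilon/2\}$. The equation also gives $\|w\|_{H^1}=O(\varepsilon^{N-2})$. The claims on the zero set and the energy can now be read off from $u^A$.

Finally, $\varepsilon^{-2}(f''(u_\varepsilon)-f''(u^A))\to0$ uniformly. So Theorems 6.1 and 6.2 hold for $u_\varepsilon$, which proves Part 2. ∎

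### 7.3 Structure of Solutions near the Interface

Let $u_k$ be as in Part 3, and write $\varepsilon=\varepsilon_k$. By Lemma 2.1 and the connectedness of $\mathbb R^n\setminus\Sigma$, we may choose signs so that

$$u_k\cdot e\ge1-Ce^{-c/\varepsilon}\quad\text{outside any fixed neighbourhood of }\Sigma. \tag{7.1}$$

**Lemma 7.1.** *For every $\kappa>0$ there is $C_\kappa$ such that, for large $k$,*

$$u_k\cdot e>0\quad\text{on }\{\operatorname{dist}(\cdot,\Sigma)>\kappa d+C_\kappa\varepsilon\}.$$

*Proof.* We compare the function $u_k\cdot e$ on $\mathbb R^n\setminus\Sigma$ with subsolutions that are less than $-1$ on $\Sigma$. If $\nu$ is not globally defined near $\Gamma$, we first pass to a double cover of a tubular neighbourhood of $\Gamma$.

*The geometry.* Let $q_{\kappa,\tau}$ be the signed distance to the graph $r=\kappa z-Kz^2+\tau$. Then

$$q_{\kappa,\tau}=(r-\kappa z+Kz^2-\tau)\,m,$$

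where $m$ is smooth in $(x,\kappa,\tau)$. For $\kappa=\tau=0$ we have, on $\Gamma$,

$$m=1,\qquad\Delta q=\Delta r+2K,\qquad\nabla\partial_\kappa q\cdot\nabla z=-1 .$$

Fix $K$ large and then $\tau_0>0$ small. Let $\kappa$ be small and $0\le\tau\le\tau_0$, and let $\Omega=\{|r|,|z|<\kappa/(2K)\}$. For $\eta\in(0,1)$ put $q_1=q_{\kappa,\tau}$, $q_2=q_{(1+\eta)\kappa,\tau}$ and $D=q_1-q_2$. Then

$$\Delta q_i\ge1,\qquad c\eta\kappa\le|\nabla D|\le C\eta\kappa,\qquad|\Delta D|\le C\quad\text{in }\Omega,$$

$$q_i\le-\tfrac14(\kappa z+\tau),\qquad|D|\le C_1\eta(\kappa z+\tau)\quad\text{on }\Sigma\cap\overline\Omega .$$

We fix $\eta=1/(16C_1)$, where we may assume $C_1\ge1$.

*The subsolution.* Define

$$G=\frac\varepsilon2\log\big(e^{2q_1/\varepsilon}+e^{2q_2/\varepsilon}\big),\qquad p=\frac1{4\cosh^2(D/\varepsilon)},\qquad\omega=c_1(\varepsilon+p),\qquad\underline u_\tau=\theta(G/\varepsilon)-\omega .$$

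Direct computation gives

$$|\nabla G|^2=1-p|\nabla D|^2,\qquad\varepsilon\Delta G\ge\varepsilon+2p|\nabla D|^2 ,$$

and $\varepsilon^2\Delta\omega\le\omega/2$ for small $\kappa$ and $\varepsilon$. Since $|\theta''|\le\sqrt2\,\theta'$,

$$\varepsilon^2\Delta\underline u_\tau-f'(\underline u_\tau)\ge c\kappa^2(\varepsilon+p)\theta'-\frac\omega2+f'(\theta)-f'(\theta-\omega).$$

Let $c_1=c_1(\kappa)$ be small. Where $|\theta|\ge0.9$, the last difference is at least $\omega$. Elsewhere it is at least $-\omega$, and $\theta'\ge0.1$. So $\underline u_\tau$ is a strict subsolution.

On $\Sigma\cap\overline\Omega$ we have

$$1+\theta(G/\varepsilon)\le4e^{-(\kappa z+\tau)/(4\varepsilon)},\qquad p\ge\tfrac14e^{-(\kappa z+\tau)/(8\varepsilon)} .$$

Hence $\underline u_\tau<-1$ there whenever $\tau\ge A\varepsilon$, with $A=A(\kappa)$ large.

*Sliding.* Where $\underline u_\tau\ge-1$, we have $\max_iq_i\ge-C\varepsilon|\log\varepsilon|$. Such points stay a fixed distance from $\Sigma$ if $\tau=\tau_0$, and also if they lie on $\partial\Omega$. In both cases (7.1) gives $\underline u_\tau\le1-c_1\varepsilon<u_k\cdot e$. A strict subsolution cannot touch a solution from below at an interior point. So we can lower $\tau$ from $\tau_0$ to $A\varepsilon$ and keep $\underline u_\tau<u_k\cdot e$ in $\Omega\setminus\Sigma$.

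It follows that $u_k\cdot e>0$ in $\Omega$ for $r\ge\kappa z+(A+2)\varepsilon$. The same holds with $-r$ in place of $r$. The remaining points of $\Omega$ satisfy $\operatorname{dist}(\cdot,\Sigma)\le2\kappa d+C_\kappa\varepsilon$. Outside $\Omega$ we use (7.1). ∎

Lemmas 7.1 and 2.1 show that every limit of $u_k(x_k+\varepsilon\,\cdot)$ with $x_k\in\Gamma$ satisfies the hypothesis of Theorem 4.3. Hence, for every $R$,

$$u_k-u_\varepsilon\to0\quad\text{uniformly on }\{d\le R\varepsilon\}. \tag{7.2}$$

The rescaled derivatives also converge, locally away from the axis.

Further from $\Gamma$ we use the following theorem of Savin [14, Theorem 2.1].

> There are $0<\eta_1<\eta_2<1$, and for each $h_0>0$ there is $\epsilon_1>0$, with the following property. Let $v$, with $|v|\le1$ and $v(0)=0$, minimize $E_1$ locally in the cylinder $\{|x'|<l,\ |x_n|<l\}$. Let its zero set lie in $\{|x_n|<h\}$, where $h_0\le h\le\epsilon_1l$. Then, in suitably rotated coordinates, its zeros in the cylinder of size $\eta_2l$ lie in $\{|x_n|<\eta_1h\}$.

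**Lemma 7.2.** *There is $R_0$ such that, for large $k$ and $z(s)\ge R_0\varepsilon$, the function $u_k(\cdot,s)$ has exactly one zero $\gamma(s)$ in $[-3\delta,3\delta]$, and this zero is simple. Put $\gamma=0$ for $z<R_0\varepsilon$. Then $\gamma\to0$ uniformly, and $\gamma=o(\varepsilon)$ on $\{z\le R\varepsilon\}$ for every $R$. Uniformly for $z(s)\ge\varepsilon$ we have*

$$|u_k(r+\gamma,s)-u_\varepsilon(r,s)|+\varepsilon|(\nabla u_k)(r+\gamma,s)-(\nabla u_\varepsilon)(r,s)|\to0\quad\text{for }|r|\le R\varepsilon, \tag{7.3}$$

$$|u_k(r,s)-\operatorname{sgn}(r-\gamma)|+\varepsilon|\nabla u_k(r,s)|\le Ce^{-c|r-\gamma|/\varepsilon}\quad\text{for }|r|\le3\delta. \tag{7.4}$$

*Outside $\{z\ge\varepsilon,\ |r|<3\delta\}$ we have $u_k-u_\varepsilon\to0$ uniformly.*

*Proof.* For bounded $z/\varepsilon$, and for the last assertion, use (7.2) and Lemmas 7.1 and 2.1. It remains to consider an arbitrary sequence $s_k$ with $z_k/\varepsilon\to\infty$, where $z_k=z(s_k)$.

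By Lemma 7.1 there is $\kappa_k\to0$ with $\kappa_k\ge\varepsilon/z_k$ such that

$$u_k\cdot e>0\quad\text{where}\quad\operatorname{dist}(\cdot,\Sigma)>\kappa_k\max(z_k,d). \tag{7.5}$$

So the normal segment through $s_k$ contains a zero $x_k=s_k+\gamma_k\nu$, with $\gamma_k=O(\kappa_kz_k)$.

Put $\ell_k=\sqrt{\kappa_k}\,z_k$. Then $\varepsilon\ll\ell_k\ll z_k$, and $u_k$ is a minimizer in $B_{\ell_k}(x_k)$. Its zeros in this ball lie in a slab orthogonal to $\nu$ of width $o(\ell_k)$, and $u_k$ has opposite signs on the two sides of the slab.

Rescale by $\varepsilon$ and iterate Savin's theorem until the width falls below $h_0$. At each step the zero set meets every line crossing the slab. So the direction changes by at most a constant times the current flatness, and the signs remain opposite. The flatness decays geometrically, so the total rotation is $o(1)$. Since $h_0$ is arbitrary, all zeros $x\in B_{\ell_k/2}(x_k)$ satisfy

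$$|(x-x_k)\cdot\nu|\le o(1)\,(\varepsilon+|x-x_k|). \tag{7.6}$$

By Lemmas 2.1 and 4.1, the functions $u_k(x_k+\varepsilon x)-\theta(x\cdot\nu)$ therefore tend to zero in $C^1_{\rm loc}$. This gives (7.3).

The distance from $s_k+r\nu$ to the zero set is at least $\frac14|r-\gamma_k|-\varepsilon$. This follows from (7.6) if $|r-\gamma_k|\le\ell_k/4$, and from (7.5) otherwise. Hence the zero on the segment is unique, and Lemma 2.1 gives (7.4). ∎

### 7.4 Proof of Theorem 1.2, Part 3

We straighten the interface of $u_k$ by a diffeomorphism. In the new variables the second variation is continuous uniformly in $\varepsilon$, so the qualitative information of Lemma 7.2 suffices. From now on $B=B_{u_\varepsilon}$.

*Step 1: a linear splitting.* Fix an even function $\varpi\in C_c^\infty(-1,1)$ that is nonincreasing in $|\rho|$ and has $\varpi(0)=1$. Define

$$\Pi\psi(s)=\frac{\chi(z/\varepsilon)}{\Lambda(s)}\int\psi(r,s)\varpi(r/\varepsilon)\,dr,\qquad\Lambda(s)=\int\partial_ru_\varepsilon\,\varpi(r/\varepsilon)\,dr .$$

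For $z\ge\varepsilon$ we have $|\nabla\Lambda|\le C/\varepsilon$. We also have $\Lambda\ge c$, by an integration by parts, because $U$ has the sign of $\rho$. We claim that

$$\|\Pi\psi\|_{H^1}^2+\varepsilon\|\psi-(\Pi\psi)\zeta\partial_ru_\varepsilon\|_\varepsilon^2\le C\varepsilon\tilde B(\psi). \tag{7.7}$$

For $z\ge\varepsilon$, the function $\varepsilon\partial_ru_\varepsilon-\theta'$ and $\varepsilon$ times its gradient are $O((\varepsilon+\varepsilon/z)\langle\rho\rangle^{-2})$. Take $a$ from Theorem 6.1 and put $b=(\varepsilon/\sigma)^{1/2}a$. By Hardy's inequality on $\Sigma$,

$$\psi=b\,\zeta\partial_ru_\varepsilon+\psi',\qquad\|b\|_{H^1}^2+\varepsilon\|\psi'\|_\varepsilon^2\le C\varepsilon\tilde B(\psi).$$

Let $b'=b-\Pi\psi=(1-\chi)b-\Pi\psi'$. Hardy's inequality and the Cauchy–Schwarz inequality give $\|\nabla b'\|^2+\varepsilon^{-2}\|b'\|^2\le C\varepsilon\tilde B(\psi)$. This quantity controls $\varepsilon\|b'\zeta\partial_ru_\varepsilon\|_\varepsilon^2$, which proves (7.7).

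*Step 2: choice of the diffeomorphism.* For a $C^1$-small normal field $g$ vanishing for $z\le\varepsilon$, let $\Phi_g(x)=x+\zeta(r)g(s)\nu(s)$. We seek $g$ such that $v=u_k\circ\Phi_g-u_\varepsilon$ satisfies

$$(1-\chi)g+\Pi v=0. \tag{7.8}$$

For each $s$ this is the scalar equation

$$\mathcal G(s,g):=(1-\chi)g+\frac\chi\Lambda\int\big(u_k(r+g,s)-u_\varepsilon(r,s)\big)\varpi(r/\varepsilon)\,dr=0 .$$

By Lemma 7.2, $\mathcal G(s,\gamma(s))=o(\varepsilon)$, and $\partial_g\mathcal G\ge\frac12$ for $|g-\gamma(s)|\le c\varepsilon$. So there is a unique root $g=\gamma+o(\varepsilon)$ in this interval. It is smooth in $s$, because the only jump of $\gamma$ has size $o(\varepsilon)$.

At the root, the integral is $o(\varepsilon)$ and its $s$-gradient is $o(1)$, by (7.3). Also $g=o(\varepsilon)$ where $\nabla\chi\neq0$. Hence $\nabla_s\mathcal G=o(1)$. Using (7.4) for large $|r|/\varepsilon$, we conclude that

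$$\|g\|_{C^1}+\|v\|_\infty+\sup_{z(s)\ge\varepsilon}\int_{-3\delta}^{3\delta}\varepsilon|\nabla v|^2+\varepsilon^{-1}v^2\,dr\to0. \tag{7.9}$$

Moreover, $v\in H^1$ by Lemma 2.1.

*Step 3: continuity of the second variation.* Let $\mathbb A(F)=(\det F)F^{-1}F^{-\top}$, and set

$$\mathcal E(g,v)=E_\varepsilon\big((u_\varepsilon+v)\circ\Phi_g^{-1}\big)=\int\frac\varepsilon2\mathbb A(D\Phi_g)\nabla(u_\varepsilon+v)\cdot\nabla(u_\varepsilon+v)+\frac{\det D\Phi_g}\varepsilon f(u_\varepsilon+v)\,dx .$$

We use the norm $|(g,v)|^2=\|g\|_{H^1}^2+\varepsilon\|v\|_\varepsilon^2$. We claim that

$$D^2\mathcal E(tg,tv)-D^2\mathcal E(0,0)\to0 \tag{7.10}$$

as bilinear forms in this norm, uniformly for $t\in[0,1]$.

The matrix $D\Phi_g$ is affine in $(g,\nabla g)$. For directions $(g_i,v_i)$, $i=1,2$, put $m_i=(|g_i|+|\nabla g_i|)1_{\{|r|\le3\delta\}}$. Set

$$W_0=\big(\varepsilon|\nabla u_\varepsilon|^2+\varepsilon^{-1}f(u_\varepsilon)\big)^{1/2},\qquad W(v)=\big(\varepsilon|\nabla v|^2+\varepsilon^{-1}v^2\big)^{1/2} .$$

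Since $f'^2\le Cf$ on bounded sets, the integrand of the difference in (7.10) is at most

$$C\big(o(1)W_0+W(v)\big)\Big[m_1m_2\big(W_0+W(v)\big)+m_1W(v_2)+m_2W(v_1)\Big]+o(1)\,W(v_1)W(v_2).$$

The integrals $\int W_0^2\,dr$ are uniformly bounded for $z\ge\varepsilon$. Now integrate first in $r$, and use the Cauchy–Schwarz inequality and (7.9). This proves (7.10).

*Step 4: conclusion.* Put $w=v-g\zeta\partial_ru_\varepsilon$. By (7.8),

$$(g,v)=\big(-\Pi w,\ w-(\Pi w)\zeta\partial_ru_\varepsilon\big).$$

Given a smooth section $w'$ with compact support in $\mathbb R^n\setminus\Gamma$, define $(g',v')$ from $w'$ by the same formula. Since $u_\varepsilon$ is a critical point,

$$D^2\mathcal E(0,0)[(g,v),(g',v')]=\varepsilon B(w,w') .$$

The derivative of $\mathcal E$ in the direction $(g',v')$ vanishes both at $(0,0)$ and at $(g,v)$. Integrating $D^2\mathcal E$ along the segment between these points and using (7.10) and (7.7), we obtain

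$$|B(w,w')|\le o(1)\,\tilde B(w)^{1/2}\tilde B(w')^{1/2}.$$

By density this holds for all $w'\in H^1$.

By Part 2, the spectrum of $B$ stays a fixed distance away from zero. Let $w_\pm$ be the positive and negative spectral parts of $w$, and choose $w'=w_+-w_-$. Then $B(w,w')\ge c\tilde B(w)$ and $\tilde B(w')=\tilde B(w)$. Hence $w=0$ for large $k$. Thus $g=0$ and $v=0$, that is, $u_k=u_\varepsilon$. ∎

### 7.5 Proof of Corollary 1.3

We use the following facts from [10, Theorems 1.2, 1.5 and 1.6]. Minimizers are bounded solutions. Along a subsequence their energy measures converge weakly-$*$ to $\sigma\mathcal H^{n-1}|_\Sigma$, where $\Sigma$ is a compact, smooth, area-minimizing hypersurface with boundary $\Gamma$. Their zero sets converge to $\Sigma$ on compact sets.

Let $\Sigma$ be strictly stable. Then

$$E_{\varepsilon_k}(u_k)\le E_{\varepsilon_k}(u_{\varepsilon_k})\to\sigma\mathcal H^{n-1}(\Sigma),$$

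so the energy outside a large ball tends to zero. A minimizer has energy at least $c>0$ in a unit ball that is centred at a zero and avoids $\Gamma$; see [5] or [12, Theorem 1]. Hence no zeros escape to infinity.

Theorem 1.2, Part 3 now gives $u_k=\pm u_{\varepsilon_k}$ for large $k$, and Part 2 gives $\lambda_1(u_k)\to\lambda_1(\Sigma)$. If $\Sigma$ is the only area minimizer, this argument applies to a subsequence of every sequence of minimizers with $\varepsilon_k\to0$. This proves the last assertion. ∎
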